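\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}

\newcommand{\w}{\omega}
\newcommand{\sub}{\subseteq}
\newcommand{\rest}{\!\restriction\!}
\newcommand{\set}[2]{\left\{#1 \colon #2\right\}}
\newcommand{\seq}[2]{\left\langle #1 \colon #2\right\rangle}
\newcommand{\continuum}{\mathfrak c}
\newcommand{\dom}{\mathfrak d}
\newcommand{\reap}{\mathfrak r}
\newcommand{\wden}{\operatorname{wd}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\F}{\mathcal F}
\newcommand{\Sf}{\mathcal S}
\newcommand{\A}{\mathbb A}
\newcommand{\M}{\mathbb M}
\newcommand{\PP}{\mathbb P}

\begin{document}

\title{Ramsey semifilters and weak density}
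\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 03E35, 06E10. Secondary: 03E17, 54G05, 54A25}
\keywords{semifilter, complete Boolean algebra, weak density, $\pi$-character, extremally disconnected space, discretely untouchable point}

\begin{abstract}
A set of nonzero elements of a Boolean algebra is \emph{weakly dense} if no single element splits all of its members. Burke proved that in a homogeneous measure algebra the least size of such a set equals the density, and Bozeman proved from GCH that the same holds in every homogeneous complete Boolean algebra.

We show that Bozeman's conclusion is independent of ZFC. Consistently, there is a homogeneous complete ccc algebra of weak density $\aleph_1$ and density $\continuum$, with $\continuum$ as large as desired. The main tool is a semifilter with the Ramsey property attached to a well-ordered chain of topologies.

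In the other direction, weak density and density agree for homogeneous complete ccc algebras of density at most $\max\{\reap,\dom\}$. We apply this to find discretely untouchable points in extremally disconnected compact spaces.
\end{abstract}

\maketitle

\section{Introduction}

This paper compares two ways of measuring a complete Boolean algebra $B$. The \emph{density} $\pi(B)$ is the least size of a set of nonzero elements with a member below every nonzero $b$. The \emph{weak density} $\wden(B)$ is the least size of a set of nonzero elements with, for every $b$, a member below either $b$ or $-b$. Clearly $\wden(B) \leq \pi(B)$. Strict inequality is easy to arrange by taking the product of a small algebra with a large one, so some homogeneity must be assumed. The problem is then:
\begin{center}
\emph{Is $\wden(B) = \pi(B)$ for every homogeneous complete Boolean algebra $B$?}
\end{center}

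Burke \cite{Bur} introduced weak density and proved the equality for homogeneous measure algebras. Bozeman \cite{Boz} proved that $\pi(B) \leq 2^{<\wden(B)}$ for infinite homogeneous complete $B$, so the answer is positive under GCH. Balcar and Simon \cite{BS} studied the topological form of the problem, which compares the $\pi$-weight of an extremally disconnected compact space with the least $\pi$-character of its points. We show that the answer is consistently negative, and hence independent of ZFC. To our knowledge, no counterexample has been published. (We recall an unpublished manuscript of Just being cited in this connection, but have not seen it.)

Our approach resembles that of Brian and Verner \cite{BV}, who carry out constructions familiar from $[\w]^\w$ inside other semifilters. Two of our steps have parallels in their work. The first is that a maximal object in a semifilter with the Ramsey property decides every set. The second is that a Mathias-type forcing can produce lower bounds without leaving the semifilter. In our setting the maximal object is a chain of topologies rather than a filter.

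Section~\ref{sec:rd} gives a lower bound for weak density in terms of the reaping and dominating numbers. It tells us in which models a ccc counterexample can be found.

Section~\ref{sec:ramsey} introduces our semifilter and proves that it has the Ramsey property.

Section~\ref{sec:forcing} contains the main result, Theorem~\ref{thm:main}: consistently, some homogeneous complete ccc algebra has weak density $\aleph_1$ and density $\continuum > \aleph_1$. This algebra attains Bozeman's bound.

Section~\ref{sec:applications} concerns a problem of Simon \cite{Sim}, who asked whether every extremally disconnected compact space has a point that is not an accumulation point of any countable discrete set. We do not settle that problem in ZFC. We do obtain such points in ccc spaces of $\pi$-weight at most $\max\{\reap,\dom\}$. This complements a theorem of Star\'y \cite{Sta}, which assumes $\dom = \continuum$.

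\section{Preliminaries}\label{sec:prelims}

For a Boolean algebra $B$, write $B^+ = B \setminus \{0\}$ and $B \rest b = \set{a \in B}{a \leq b}$. We say that $a$ \emph{meets} $b$ if $a \wedge b \neq 0$, and that $b$ \emph{splits} $a$ if $a$ meets both $b$ and $-b$. Thus $W \sub B^+$ fails to be weakly dense exactly when one element splits every member of $W$.

$B$ is \emph{homogeneous} if $B \rest b \cong B$ for all $b \in B^+$, and \emph{homogeneous in density} if $\pi(B \rest b) = \pi(B)$ for all $b \in B^+$. It is \emph{weakly homogeneous} if for all $a,b \in B^+$ there are nonzero $a' \leq a$ and $b' \leq b$ with $B \rest a' \cong B \rest b'$. We need the following theorem of Koppelberg and Solovay (see \cite{SR}).

\begin{proposition}\label{prop:KS}
Every weakly homogeneous complete Boolean algebra is isomorphic to a power of a homogeneous one. In particular, it has a nonzero element below which it is homogeneous.
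\end{proposition}

The extremally disconnected compact spaces are the Stone spaces of complete Boolean algebras, and $\pi(B)$ is the $\pi$-weight of the Stone space of $B$. The \emph{$\pi$-character} of an ultrafilter $p$ is the least size of a set $W \sub B^+$ having a member below each element of $p$. Any such $W$ is weakly dense.

A \emph{semifilter} on a countably infinite set is a nonempty family of infinite subsets that is closed under supersets and finite modifications. It has the \emph{Ramsey property} if, whenever a member is divided into two pieces, one of the pieces is a member.

We use two standard facts about the cardinals $\reap$ and $\dom$. Given fewer than $\reap$ infinite subsets of $\w$, some $Y \sub \w$ divides each of them into two infinite pieces. Given fewer than $\dom$ functions in $\w^\w$, some increasing function exceeds each of them infinitely often.

Fix an uncountable regular cardinal $\lambda$. A \emph{ladder} on a set $Q$ is an increasing sequence $\tau = \seq{\tau_\xi}{\xi \leq \lambda}$ of topologies on $Q$ such that $\bigcup_{\xi<\lambda}\tau_\xi$ is a base for $\tau_\lambda$. No separation axioms are assumed. A map $f : (Q',\tau') \to (Q,\tau)$ between sets with ladders is \emph{faithful} if it is onto and, for all $\xi \leq \lambda$ and $U \in \tau_\xi$,
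\begin{itemize}
\item $f^{-1}[U] \in \tau'_\xi$, and
\item if $U$ is $\tau_\xi$-dense, then $f^{-1}[U]$ is $\tau'_\xi$-dense.
\end{itemize}
Compositions of faithful maps are faithful.

We will apply this definition to ladders from different models of set theory. When we do, $\tau_\xi$ always means the original family of sets, not the topology it generates in a larger model. With this convention, faithfulness is absolute.

\section{$\reap$ and $\dom$}\label{sec:rd}

We begin with a case in which the problem has a positive answer.

\begin{lemma}\label{lem:antichain}
Let $B$ be a complete ccc algebra that is homogeneous in density, and let $A$ be an infinite subalgebra with $|A| < \pi(B)$. There is a maximal antichain in $B$ such that each $a \in A^+$ meets infinitely many of its members.
\end{lemma}

\begin{proof}
Choose disjoint nonzero elements $c_\xi$ by recursion, for as long as those already chosen do not form a maximal antichain. By the ccc, only countable $\xi$ occur. Hence the algebra $A_\xi$ generated by $A \cup \set{c_\eta}{\eta<\xi}$ has size less than $\pi(B)$, and it is not dense below $-\bigvee_{\eta<\xi}c_\eta$. So we may choose $c_\xi$ with no member of $A_\xi^+$ below it.

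Suppose $a \in A^+$ meets only finitely many members of the resulting antichain, the last being $c_\xi$. Then $a \wedge c_\xi$ is obtained from $a$ by removing finitely many earlier $c_\eta$. It therefore belongs to $A_\xi^+$, contrary to the choice of $c_\xi$.
\end{proof}

\begin{theorem}\label{thm:rd}
If $B$ is an atomless complete ccc algebra that is homogeneous in density, then
$$\wden(B) \geq \min\{\pi(B),\max\{\reap,\dom\}\}.$$
\end{theorem}

\begin{proof}
Let $A$ be a subalgebra whose size is less than the right-hand side. It is enough to split all members of $A^+$ with one element. If $A$ is finite, split each of its atoms and take the join of one piece from each. If $A$ is infinite, let $\set{c_i}{i \in \w}$ be given by Lemma~\ref{lem:antichain}, and put $S_a = \set{i}{a \wedge c_i \neq 0}$ for $a \in A^+$.

If $|A| < \reap$, choose $Y \sub \w$ dividing every $S_a$ into two infinite pieces. Then $\bigvee_{i \in Y}c_i$ splits every $a \in A^+$.

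If $|A| < \dom$, apply Lemma~\ref{lem:antichain} to the algebra generated by $A$ and the $c_i$, obtaining a second antichain $\set{c'_j}{j \in \w}$. For $a \in A^+$ and $n \in \w$, let $i_a(n) = \min(S_a \setminus n)$, and let $f_a(n)$ be the least $j$ with $a \wedge c_{i_a(n)} \wedge c'_j \neq 0$. Take an increasing $g$ that exceeds each $f_a$ somewhere, and put
$$b = \bigvee \set{c_i \wedge c'_j}{j \leq g(i)}.$$
If $f_a(n) < g(n)$, then $f_a(n) < g(i_a(n))$, so $a$ meets $b$. On the other hand, for $i \in S_a$ the element $a \wedge c_i$ meets some $c'_j$ with $j > g(i)$, so $a$ meets $-b$.
\end{proof}

\section{A Ramsey semifilter from ZFC}\label{sec:ramsey}

Our counterexample will be built from the open sets of a ladder. To make its density large, we keep certain $\tau_{\xi+1}$-open sets nowhere dense in $\tau_\xi$. To make its weak density small, we add open sets to $\tau_\xi$ until every $2$-coloring is constant on one of them.

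For a single topology, adding open sets in this way is Hewitt's construction of irresolvable spaces \cite{Hew}. The difficulty with a ladder is that a set added to $\tau_\xi$ is also added to every later topology, and must preserve nowhere density in all of them. The following sets do so.

Let $\tau$ be a ladder on $Q$ and let $\xi \leq \lambda+1$. Call $R \sub Q$ \emph{$\xi$-spread} if, whenever $\xi \leq \eta \leq \lambda$, each point of $R$ has a $\tau_\eta$-open neighborhood in which $R$ is $\tau_\eta$-dense. A $\xi$-spread set is $\xi'$-spread for all $\xi' \geq \xi$, and every set is vacuously $(\lambda+1)$-spread.

\begin{theorem}\label{thm:ramsey}
Let $\tau$ be a ladder on $Q$, and color the points of $Q$ with two colors. For each $\xi \leq \lambda$, every nonempty $O \in \tau_\xi$ contains a nonempty monochromatic $\xi$-spread set.
\end{theorem}

\begin{proof}
For nonempty $O \sub Q$, let $\zeta(O) \leq \lambda+1$ be the least $\zeta$ such that $O$ contains a nonempty monochromatic $\zeta$-spread set. Fix one such set $T(O)$. Note that $\zeta(O') \geq \zeta(O)$ when $\emptyset \neq O' \sub O$.

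Call a pair $(O,\xi)$ \emph{bad} if $\emptyset \neq O \in \tau_\xi$ and $\xi < \zeta(O)$. We must show that there are no bad pairs. A \emph{bad sequence} is a nonempty finite sequence $(O_0,\xi_0),\dots,(O_k,\xi_k)$ of bad pairs such that
$$O_{j+1} \sub O_j \quad \text{and} \quad \xi_j \leq \xi_{j+1} < \zeta(O_j) \qquad \text{for all } j<k.$$
Its \emph{color} is the color of $T(O_k)$. Below, an extension of a bad sequence means a bad sequence having it as an initial segment, not necessarily proper.

Suppose a bad pair exists. Then there are a bad sequence $s$ and a color $i$ such that every extension of $s$ has a further extension of color $i$. Indeed, if this fails for $i=0$, then some bad sequence has only extensions of color $1$. Let $(O_k,\xi_k)$ be the last term of $s$, and define
$$R = \bigcup \set{T(O)}{(O,\xi) \text{ ends an extension of } s \text{ of color } i}.$$
This is a nonempty subset of $O_k$ of color $i$. We show that it is $\xi_k$-spread, which contradicts $\xi_k < \zeta(O_k)$.

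Fix $z \in R$ and $\eta$ with $\xi_k \leq \eta \leq \lambda$. Choose an extension $(O_0,\xi_0),\dots,(O_l,\xi_l)$ of $s$ of color $i$ with $z \in T(O_l)$. If $\eta \geq \zeta(O_l)$, then $T(O_l)$ is already $\tau_\eta$-dense in a $\tau_\eta$-neighborhood of $z$.

Suppose instead that $\eta < \zeta(O_l)$. Let $j \leq l$ be largest with $\xi_j \leq \eta$; then $j \geq k$. We have $\eta < \zeta(O_j)$, either because $j=l$ or because $\eta < \xi_{j+1} < \zeta(O_j)$. The set $O_j$ is a $\tau_\eta$-open neighborhood of $z$, and we check that $R$ is $\tau_\eta$-dense in it.

Let $U \in \tau_\eta$ be a nonempty subset of $O_j$. Since $\zeta(U) \geq \zeta(O_j) > \eta$, the sequence
$$(O_0,\xi_0),\dots,(O_j,\xi_j),(U,\eta)$$
is bad and extends $s$. It has an extension of color $i$, ending with some pair $(O,\xi)$. Then $\emptyset \neq T(O) \sub R \cap U$.
\end{proof}

\begin{remark}
Suppose that $Q$ is countable and that every $\tau_\eta$ is $T_1$ without isolated points. Then, for $\xi \leq \lambda$, the sets containing a nonempty $\xi$-spread set form a semifilter. This semifilter has the Ramsey property: apply Theorem~\ref{thm:ramsey} to the subspace ladder on a $\xi$-spread set, and note that a set which is $\xi$-spread in that subspace is $\xi$-spread in $Q$.
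\end{remark}

\begin{remark}
It matters that the topologies form a chain. Give $\w \times \w$ the two product topologies in which one factor is discrete and the other is cofinite. A nonempty set that is locally dense in both contains infinitely many points in the row, and in the column, of each of its points. So it is not monochromatic when $(m,n)$ is colored according to whether $m<n$.
\end{remark}

A maximal filter in a semifilter with the Ramsey property is an ultrafilter (see Section 6 of \cite{BV}, where this is credited to Glasner). The version for ladders reads as follows.

\begin{corollary}\label{cor:maximal}
For every ladder $\tau$ on $Q$ there is a ladder $\sigma$ on $Q$ such that
\begin{enumerate}
\item the identity map $(Q,\sigma) \to (Q,\tau)$ is faithful;
\item if $\xi<\lambda$ and $P \sub Q$, then every nonempty member of $\sigma_\xi$ contains a nonempty $O \in \sigma_\xi$ with $O \sub P$ or $O \cap P = \emptyset$.
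\end{enumerate}
\end{corollary}

\begin{proof}
Order the ladders satisfying (1) by coordinatewise inclusion. Given a nonempty chain of them, the coordinatewise unions are bases for the topologies of a ladder. This ladder satisfies (1), because density can be tested on a base. By Zorn's Lemma there is a maximal such ladder $\sigma$.

Let $\xi<\lambda$ and let $R$ be $\xi$-spread with respect to $\sigma$. Form a ladder $\sigma'$ by declaring $R$ open in $\sigma_\eta$ for all $\eta \geq \xi$. We check that $\sigma'$ satisfies (1). Fix $\eta \geq \xi$ and a $\tau_\eta$-dense set $D \in \tau_\eta$. Then $D$ is dense and open in $\sigma_\eta$. The new basic open sets have the form $U \cap R$ with $U \in \sigma_\eta$. If such a set is nonempty, then $R$ is $\sigma_\eta$-dense in some nonempty $\sigma_\eta$-open $U' \sub U$. So $R$ meets the nonempty open set $U' \cap D$, and $D$ meets $U \cap R$.

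By maximality, $\sigma_\xi$ contains every $\xi$-spread set. Now (2) follows from Theorem~\ref{thm:ramsey}.
\end{proof}

\section{Small weak density from forcing}\label{sec:forcing}

\begin{theorem}\label{thm:main}
Suppose $\continuum$ is regular and $\continuum>\aleph_1$. There is a ccc forcing extension, with the same value of $\continuum$, containing a homogeneous complete ccc Boolean algebra $B$ such that
$$\wden(B) = \aleph_1 < \continuum = \pi(B).$$
\end{theorem}

Throughout this section $\lambda = \continuum$. Corollary~\ref{cor:maximal} gives enough open sets to decide every coloring, but there are too many of them. So we force a countable $\pi$-base for each topology of the ladder, and repeat the two steps $\w_1$ times. This is patterned on Kunen's iteration for obtaining an ultrafilter of character $\aleph_1$. The single step resembles the Mathias-type forcing of \cite[Section 3]{BV}.

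\begin{lemma}\label{lem:mathias}
Let $\sigma$ be a ladder on a countable set $Q$. There is a ccc forcing $\M(\sigma)$ of size $\continuum$ that adds a ladder $\sigma^+$ on $Q$ and sets $e_{\xi,n} \in \sigma^+_\xi$, for $\xi<\lambda$ and $n<\w$, such that
\begin{enumerate}
\item the identity map $(Q,\sigma^+) \to (Q,\sigma)$ is faithful;
\item for $\xi<\lambda$, every nonempty $O \in \sigma_\xi$ contains a nonempty $e_{\xi,n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A condition is a finite partial function $p$ on $\lambda \times \w$ with values $p(\xi,n) = (s^p_{\xi,n},O^p_{\xi,n})$, where $O^p_{\xi,n} \in \sigma_\xi$ and $s^p_{\xi,n}$ is a finite subset of $O^p_{\xi,n}$. A condition is extended by enlarging its domain, enlarging the finite sets, and shrinking the open sets. Two conditions with the same finite sets on their common domain are compatible, so the $\Delta$-system lemma gives the ccc.

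Let $e_{\xi,n}$ be the union of the sets $s^p_{\xi,n}$ for $p$ in the generic filter. Note that $p$ forces $e_{\xi,n} \sub O^p_{\xi,n}$. For $\xi \leq \lambda$, let $\sigma^+_\xi$ be the topology generated by $\sigma_\xi$ and all $e_{\eta,n}$ with $\eta \leq \xi$. These topologies form a ladder.

Given $z \in O \in \sigma_\xi$, any condition can be extended by assigning the value $(\{z\},O)$ to an unused pair $(\xi,n)$. This proves (2).

For (1), fix $\xi \leq \lambda$ and a $\sigma_\xi$-dense $D \in \sigma_\xi$. A basic $\sigma^+_\xi$-open set has the form
$$U \cap \bigcap_{(\eta,n) \in F} e_{\eta,n},$$
where $U \in \sigma_\xi$, $F$ is finite, and every $\eta$ occurring in $F$ is at most $\xi$. Suppose $p$ forces this set to be nonempty. After extending $p$, we may assume that some $z \in U$ lies in $s^p_{\eta,n}$ for all $(\eta,n) \in F$. Then $U \cap \bigcap_F O^p_{\eta,n}$ is a nonempty member of $\sigma_\xi$, so it contains a point $z' \in D$. Adding $z'$ to each of these finite sets gives a condition forcing that our basic set meets $D$.
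\end{proof}

To obtain homogeneity we also carry a countable group of symmetries through the iteration. The ladders given by Corollary~\ref{cor:maximal} and Lemma~\ref{lem:mathias} need not be invariant under the group. We repair this by taking one copy of the space for each group element.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We define a finite support ccc iteration $\seq{\PP_\alpha}{\alpha \leq \w_1}$, and write $V_\alpha$ for the extension by $\PP_\alpha$. For each $\alpha<\w_1$ we construct the following in $V_\alpha$:
\begin{itemize}
\item a countably infinite set $Q_\alpha$ with a ladder $\tau^\alpha$;
\item a countable group $\Gamma_\alpha$, containing the earlier groups, that acts on $Q_\alpha$ by homeomorphisms of every $\tau^\alpha_\xi$;
\item faithful $\Gamma_\beta$-equivariant maps $f^\alpha_\beta : (Q_\alpha,\tau^\alpha) \to (Q_\beta,\tau^\beta)$ for $\beta \leq \alpha$, forming an inverse system with the earlier maps.
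\end{itemize}

\emph{The first stage.} Let $Q_0$ be a countable dense subset of the product space $\w^\lambda$; one exists because $\lambda = \continuum$. Let $\Gamma_0$ be trivial, and put
$$C_{\xi,i} = \set{x \in Q_0}{x(\xi) = i}.$$
Let $\tau^0_\xi$ be generated by the sets $C_{\eta,i}$ with $\eta<\xi$, together with the sets $Q_0 \setminus C_{\eta,i}$ for all $\eta<\lambda$. A basic $\tau^0_\xi$-open set restricts coordinate $\xi$ only by excluding finitely many values. Consequently, for $\xi<\lambda$,
\begin{equation}\label{eq:small}
C_{\xi,i} \in \tau^0_{\xi+1}, \quad \text{and} \quad Q_0 \setminus C_{\xi,i} \text{ is dense and open in } \tau^0_\xi.
\end{equation}

\emph{Successor stages.} In $V_\alpha$, apply Corollary~\ref{cor:maximal} to $\tau^\alpha$ to get a ladder $\sigma^\alpha$. Force with $\M(\sigma^\alpha)$, obtaining a ladder $\sigma^+$ and sets $e^\alpha_{\xi,n}$.

In $V_{\alpha+1}$, let $Q' = \Gamma_\alpha \times Q_\alpha$. For each $\xi$, topologize it as a sum of copies of $(Q_\alpha,\sigma^+_\xi)$. The group $\Gamma_\alpha$ acts on $Q'$ by the homeomorphisms $h(g,x) = (hg,x)$, and the map $f' : Q' \to Q_\alpha$ given by $f'(g,x) = gx$ is equivariant. On each copy, $f'$ is the faithful map $(Q_\alpha,\sigma^+) \to (Q_\alpha,\tau^\alpha)$ followed by an element of $\Gamma_\alpha$. Hence $f'$ is faithful.

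Now let $Q_{\alpha+1} = Q' \times Q'$, with the product topology at each $\xi$. Let $\Gamma_{\alpha+1} = \Gamma_\alpha \times \mathbb Z/2\mathbb Z$, where $\Gamma_\alpha$ acts diagonally and the new generator exchanges the two coordinates. Define $f^{\alpha+1}_\alpha(u,v) = f'(u)$. This map is faithful because coordinate projections are open. The remaining maps are defined by composition.

\emph{Limit stages.} Let $\delta<\w_1$ be a limit ordinal, and work in $V_\delta$. Since $\delta$ is countable and the bonding maps are onto, the inverse limit of the $Q_\beta$, $\beta<\delta$, projects onto every $Q_\beta$. The group $\Gamma_\delta = \bigcup_{\beta<\delta}\Gamma_\beta$ acts on this inverse limit: an element of $\Gamma_\beta$ acts on the coordinates from $\beta$ on, and these determine the others.

Let $Q_\delta$ be a countable $\Gamma_\delta$-invariant subset that still projects onto every $Q_\beta$, and let the $f^\delta_\beta$ be the projections. As a base for $\tau^\delta_\xi$, take the preimages of the members of the $\tau^\beta_\xi$, $\beta<\delta$. Each basic open set comes from an earlier stage, so the projections are faithful.

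This completes the construction. The iteration is ccc and has size $\continuum$, so it changes neither cofinalities nor $\continuum$. We now work in $V_{\w_1}$.

Let $\A$ consist of the nonempty members of all the $\tau^\alpha_\lambda$, where each set is identified with its preimages at later stages, ordered by inclusion. Because the bonding maps are onto, inclusion and disjointness do not depend on the stage at which they are tested. Two elements of $\A$ are compatible exactly when they intersect.

For $\xi<\lambda$, let $\A_\xi$ consist of the elements of $\A$ represented in some $\tau^\alpha_\xi$. These sets increase with $\xi$, and their union is dense in $\A$. Let $B_0$ be the Boolean completion of $\A$, and write $[a]$ for the image of $a \in \A$ in $B_0$.

\begin{claim}\label{cl:ccc}
$B_0$ is ccc.
\end{claim}

Let $E$ be a maximal antichain in $\A$, and fix $\beta<\w_1$. For each $x \in Q_\beta$ choose, if there is one, a member of $E$ that contains a point projecting to $x$ when represented at a stage $\geq \beta$. The chosen elements form a countable set $E_\beta \sub E$. Every nonempty $U \in \tau^\beta_\lambda$ is compatible with a member of $E$, and therefore with a member of $E_\beta$.

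Each $E_\beta$ is coded by a countable set of pairs, each consisting of a countable ordinal and a real. Fix names for all the $E_\beta$ in the ground model. By the ccc, there is a ground-model function $h : \w_1 \to \w_1$ such that the name for $E_\beta$ may be taken to be a $\PP_{h(\beta)}$-name, with all members represented at stages below $h(\beta)$. Let $\delta<\w_1$ be a limit ordinal closed under $h$. Then
$$E' = \bigcup_{\beta<\delta}E_\beta$$
belongs to $V_\delta$, and all its members are represented at stage $\delta$.

The union of these representatives is a member $D$ of $\tau^\delta_\lambda$. It is dense, since every basic open subset of $Q_\delta$ comes from a stage $\beta<\delta$. By faithfulness, the preimage of $D$ is dense at every later stage. Hence every element of $\A$ is compatible with a member of $E'$, and $E = E'$ is countable.

\begin{claim}\label{cl:density}
$\pi(B_0 \rest b) = \lambda$ for every $b \in B_0^+$.
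\end{claim}

The upper bound holds because $|\A| \leq \continuum$. Let $W \sub B_0^+$ have size less than $\lambda$. Since $\lambda$ is regular, there is one $\xi<\lambda$ such that every member of $W$ lies above $[a]$ for some $a \in \A_\xi$.

The preimages of the sets $C_{\xi,i}$, $i \in \w$, cover every $Q_\alpha$, so $b$ meets some $[C_{\xi,i}]$. By \eqref{eq:small} and faithfulness, every $a \in \A_\xi$ is compatible with $Q_0 \setminus C_{\xi,i}$, so $[a] \not\leq [C_{\xi,i}]$. Thus no member of $W$ lies below $b \wedge [C_{\xi,i}]$.

\begin{claim}\label{cl:weak}
For each $\xi<\lambda$ there is $W_\xi \sub \A_\xi$ of size at most $\aleph_1$ such that, for all $a \in \A_\xi$ and $b \in B_0$, some $w \in W_\xi$ with $w \leq a$ satisfies $[w] \leq b$ or $[w] \leq -b$.
\end{claim}

Let $W_\xi$ consist of the nonempty sets of the form
$$w^\alpha_{\xi,n} = (\{1\} \times e^\alpha_{\xi,n}) \times (\Gamma_\alpha \times Q_\alpha) \in \tau^{\alpha+1}_\xi \qquad (\alpha<\w_1,\ n<\w).$$
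Note that $f^{\alpha+1}_\alpha$ maps $w^\alpha_{\xi,n}$ into $e^\alpha_{\xi,n}$.

Given $a$ and $b$, choose a maximal antichain $E^0 \cup E^1$ in $\A$ such that the members of $E^0$ lie below $b$ and those of $E^1$ lie below $-b$. It is countable by Claim~\ref{cl:ccc}. So there is $\alpha<\w_1$ such that $a \in \tau^\alpha_\xi$, every member of the antichain is represented at stage $\alpha$, and $E^0 \in V_\alpha$. Let $P \sub Q_\alpha$ be the union of the members of $E^0$.

By Corollary~\ref{cor:maximal}, $a$ contains a nonempty $O \in \sigma^\alpha_\xi$ with $O \sub P$ or $O \cap P = \emptyset$. By Lemma~\ref{lem:mathias}, $O$ contains a nonempty $e^\alpha_{\xi,n}$. Let $w = w^\alpha_{\xi,n}$, so that $w \leq a$. If $O \sub P$, then $w$ is incompatible with every member of $E^1$, and $[w] \leq b$. Otherwise $w$ is incompatible with every member of $E^0$, and $[w] \leq -b$.

\begin{claim}\label{cl:hom}
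$B_0$ is weakly homogeneous.
\end{claim}

By equivariance, $\bigcup_{\alpha<\w_1}\Gamma_\alpha$ acts on $\A$, and hence on $B_0$, by automorphisms. Suppose $a,a' \in \A$ are represented at stage $\alpha$. At stage $\alpha+1$ they have the form $U \times Q'$ and $U' \times Q'$. If $g$ is the exchange of coordinates, then $a \cap ga' = U \times U' \neq \emptyset$. So $g^{-1}$ is an isomorphism from the algebra below $[a] \wedge g[a']$ onto the algebra below a nonzero part of $[a']$.

\smallskip

By Claim~\ref{cl:hom} and Proposition~\ref{prop:KS}, there is $b \in B_0^+$ such that $B = B_0 \rest b$ is homogeneous. This algebra is complete and ccc, and $\pi(B) = \continuum$ by Claim~\ref{cl:density}. Choose $\xi$ and $a \in \A_\xi$ with $[a] \leq b$. By Claim~\ref{cl:weak}, the members of $W_\xi$ below $a$ give a weakly dense subset of $B$, so $\wden(B) \leq \aleph_1$. Theorem~\ref{thm:rd} gives the reverse inequality.
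\end{proof}

Together with Bozeman's theorem, this answers the problem stated in the introduction.

\begin{corollary}
The statement that $\wden(B) = \pi(B)$ for every infinite homogeneous complete Boolean algebra $B$ is independent of \emph{ZFC}. It remains independent when restricted to ccc algebras.
\end{corollary}

\begin{corollary}\label{cor:space}
It is consistent with $\continuum>\aleph_1$ that there is a ccc extremally disconnected compact space in which every nonempty open set has $\pi$-weight $\continuum$, while the points of $\pi$-character $\aleph_1$ are dense.
\end{corollary}

\begin{proof}
Take the Stone space of $B_0$, and fix $\xi$ and $a \in \A_\xi$. Suppose that every ultrafilter containing $[a]$ has an element with no member of $W_\xi$ below it. By compactness, finitely many such elements cover $[a]$. Applying Claim~\ref{cl:weak} to them in turn, we find $w \leq a$ with $[w]$ disjoint from all of them, which is absurd. So some ultrafilter containing $[a]$ has $\pi$-character at most $\aleph_1$. No ultrafilter has countable $\pi$-character, by Theorem~\ref{thm:rd}.
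\end{proof}

\begin{remark}
The groups are used only in Claim~\ref{cl:hom}. If we omit them, we can keep $Q_\alpha = Q_0$ throughout and take $\tau^{\alpha+1} = \sigma^+$. Then $\A$ consists of subsets of one countable set, so $B_0$ is $\sigma$-centered. Hence the space in Corollary~\ref{cor:space} can be taken to be separable.
\end{remark}

\begin{question}
Can a complete algebra with $\wden(B)<\pi(B)$ be both homogeneous and $\sigma$-centered?
\end{question}

\section{Applications to untouchable points}\label{sec:applications}

A point $p$ is \emph{discretely untouchable} if it is not in the closure of $D \setminus \{p\}$ for any countable discrete set $D$. An infinite compact Hausdorff space always has points without this property, so a discretely untouchable point is an explicit witness to nonhomogeneity. For extremally disconnected compact spaces, the problem of finding such points has been reduced to ccc spaces of weight at most $\continuum$ (see \cite{Sta}). Star\'y proved that these spaces have points with an even stronger property if $\dom = \continuum$.

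\begin{theorem}\label{thm:untouchable}
Let $X$ be a nonempty ccc extremally disconnected compact space without isolated points. If the $\pi$-weight of $X$ is at most $\max\{\reap,\dom\}$, then $X$ has a discretely untouchable point. In particular, if $\reap = \continuum$ then this holds for all such spaces of weight at most $\continuum$.
\end{theorem}

The hypothesis $\reap = \continuum$ holds, for example, in the random real model, where $\dom<\continuum$.

The idea of deriving such points from the equality $\wden = \pi$ is due to Balcar and Simon \cite{BS}; what we add is Theorem~\ref{thm:rd}. We include the whole derivation, in a form that requires no assumption on the cofinality of the density.

\begin{lemma}\label{lem:linked}
Let $B$ be an atomless complete algebra with $\wden(B) = \pi(B)$, and let $n \geq 1$. To each countable discrete set $D$ of ultrafilters on $B$ one can assign $w(D) \in B \setminus \bigcup D$, in such a way that any $n$ of these elements have nonzero meet.
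\end{lemma}

\begin{proof}
Let $\kappa = \pi(B)$. Given a subalgebra $A$ of size less than $\kappa$, repeated splitting yields a partition of unity into $n+1$ pieces, each meeting every member of $A^+$. So we can build an increasing chain $\seq{A_\alpha}{\alpha<\kappa}$ of subalgebras of size less than $\kappa$, with dense union $A$, and partitions of unity $x^\alpha_0,\dots,x^\alpha_n \in A_{\alpha+1}$ whose pieces meet every member of $A_\alpha^+$. For $a \in A$, let $\rk a$ be the least $\alpha$ with $a \in A_\alpha$.

Given $D$, choose pairwise disjoint $u_q \in q$ for $q \in D$. Choose a maximal antichain $R \sub A^+$ in which each member is either below some $u_q$ or disjoint from all of them. The elements
$$y_j = \bigvee_{r \in R} (r \wedge x^{\rk r}_j) \qquad (j \leq n)$$
form a partition of unity. If $r \leq u_q$, let $j(r)$ be the index with $y_{j(r)} \in q$; for the other $r \in R$, let $j(r) = 0$. Define
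$$w(D) = \bigvee_{r \in R} \bigl(r - x^{\rk r}_{j(r)}\bigr).$$
If $y_j \in q \in D$, then $w(D)$ is disjoint from $u_q \wedge y_j$, so $w(D) \notin q$.

Now take $D_1,\dots,D_n$, with associated antichains $R_l$ and functions $j_l$. We prove the following by induction on the size of $L \sub \{1,\dots,n\}$:
\begin{quote}
If $a \in A^+$, and every member of $\bigcup_{l \in L}R_l$ meeting $a$ has rank at least $\rk a$, then $a$ meets $\bigwedge_{l \in L}w(D_l)$.
\end{quote}
The lemma is the case where $a=1$ and $L = \{1,\dots,n\}$.

The assertion is trivial for empty $L$. Otherwise, let $\alpha$ be the least rank of a member of $\bigcup_{l \in L}R_l$ meeting $a$. Take a maximal $L' \sub L$ for which there are $r_l \in R_l$ of rank $\alpha$, $l \in L'$, with $a' = a \wedge \bigwedge_{l \in L'}r_l \neq 0$. Then $L' \neq \emptyset$ and $a' \in A_\alpha$. Choose $j \leq n$ different from every $j_l(r_l)$, and let $a'' = a' \wedge x^\alpha_j$. This element of $A_{\alpha+1}^+$ lies below $w(D_l)$ for all $l \in L'$. If $l \in L \setminus L'$, then any member of $R_l$ meeting $a''$ has rank greater than $\alpha$, by the choice of $\alpha$ and $L'$. So the induction hypothesis applies to $a''$ and $L \setminus L'$.
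\end{proof}

The remaining step is Kunen's construction of O.K.\ points \cite{Kun}, as adapted by van Mill \cite{vM}. As in \cite[Section 5]{BV}, we pull an independent linked matrix back into a semifilter. Kunen's matrix consists of sets $X^\beta_{\gamma,k} \sub \w$, for $\beta,\gamma<\continuum$ and $k \geq 1$, increasing in $k$, with these properties:
\begin{itemize}
\item for each row $\beta$, the intersection of $X^\beta_{\gamma,k}$ over any $k+1$ values of $\gamma$ is finite;
\item a finite intersection is infinite if, in each row $\beta$ that it involves, it uses a single index $k = k(\beta)$ and at most $k(\beta)$ values of $\gamma$.
\end{itemize}
We call intersections of the second kind \emph{admissible}.

\begin{proof}[Proof of Theorem~\ref{thm:untouchable}]
Passing to a clopen subspace, we may assume that the clopen algebra $B$ of $X$ is homogeneous in density. By the ccc, $|B| \leq \continuum$. Fix a maximal antichain $\set{b_n}{n \in \w}$. By Theorem~\ref{thm:rd}, Lemma~\ref{lem:linked} applies to $B \rest b_n$ with parameter $n+1$; call the resulting assignment $w_n$. For countable discrete $D \sub X$, let
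$$w(D) = \bigvee_{n \in \w} w_n(D \cap b_n).$$
These elements generate a filter $\F_0$ in which each member meets all but finitely many $b_n$.

Let $\Sf$ be the set of elements of $B$ that meet infinitely many $b_n$, and let $x^\beta_{\gamma,k} = \bigvee \set{b_n}{n \in X^\beta_{\gamma,k}}$. For a filter $\F$ and $I \sub \continuum$, call $(\F,I)$ \emph{independent} if $f \wedge m \in \Sf$ whenever $f \in \F$ and $m$ is an admissible meet of the $x^\beta_{\gamma,k}$ using rows in $I$. Then $(\F_0,\continuum)$ is independent. An independent pair can be extended in two ways, each discarding finitely many rows.

First, any $x \in B$ can be decided. If adding $x$ to $\F$ destroys independence, then $x \wedge f \wedge m \notin \Sf$ for some $f$ and $m$. In that case, add $m$ and $-x$ to $\F$ and discard the rows used in $m$. The new pair is independent because the complement of $\Sf$ is an ideal.

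Second, given $u_1 \geq u_2 \geq \cdots$ in $\F$, we can choose a row $\beta \in I$, discard it, and add to $\F$ all the elements
$$v_\gamma = \bigvee_{k \geq 1} (u_k \wedge x^\beta_{\gamma,k}) \qquad (\gamma<\continuum).$$
For $H \sub \continuum$ of size $k$, we have $\bigwedge_{\gamma \in H}v_\gamma \geq u_k \wedge \bigwedge_{\gamma \in H}x^\beta_{\gamma,k}$, so independence is preserved. Moreover,
\begin{equation}\label{eq:ok}
\bigwedge_{\gamma \in H}v_\gamma - u_k \notin \Sf,
\end{equation}
since this element is $0$ if $k=1$, and is below $\bigwedge_{\gamma \in H}x^\beta_{\gamma,k-1}$ if $k>1$.

Carry out $\continuum$ such steps, taking unions of filters and intersections of row sets at limits. Arrange that every $x \in B$ is decided. List every decreasing sequence cofinally often, and treat it whenever it lies in the current filter. Since $\operatorname{cf}\continuum>\w$, we obtain an ultrafilter $p$ with $\F_0 \sub p \sub \Sf$, such that every decreasing sequence in $p$ has witnesses $v_\gamma \in p$ to \eqref{eq:ok}.

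Let $D \sub X \setminus \{p\}$ be countable and discrete. The neighborhood $w(D)$ of $p$ omits every point of $D$ that contains some $b_n$. List the remaining points of $D$, if any, as $q_1,q_2,\dots$, allowing repetitions; each is contained in $\Sf$. Choose decreasing $u_k \in p \setminus q_k$. By \eqref{eq:ok}, $q_k$ contains $v_\gamma$ for fewer than $k$ values of $\gamma$. So some $v_\gamma$ belongs to no $q_k$, and $v_\gamma \wedge w(D)$ is a neighborhood of $p$ disjoint from $D$.
\end{proof}

The bound on the $\pi$-weight was used only to obtain $|B| \leq \continuum$ and $\wden(B \rest b_n) = \pi(B \rest b_n)$. A ZFC proof of the latter equality would therefore have settled Simon's problem. Theorem~\ref{thm:main} shows that no such proof exists, so a different argument is needed for the case that remains.

\begin{question}
Suppose $B$ is a complete ccc algebra of size $\continuum$ with $\wden(B \rest b)<\pi(B \rest b)$ for all $b \in B^+$. Must its Stone space have a discretely untouchable point?
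\end{question}

\end{document}
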